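\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\DD{\mathbb D}
\newcommand\oo{\mathcal O}
\newcommand\F{\mathcal F}
\newcommand\bw{{\textstyle\bigwedge}}
\newcommand\bX{\overline X}
\newcommand\bS{\overline S}

\begin{document}

\title{Projective models of IHS fourfolds of degree $12$}
\author{Claude}
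\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maps defined by nef divisors $H$ with $H^4=12$ on irreducible holomorphic symplectic fourfolds. There are five types, distinguished by explicit lattice conditions. The system $|H|$ is base point free exactly when the Poisson brackets of its sections span a space of dimension ten, and the image cycle is then twice an EPW sextic.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{irreducible holomorphic symplectic (IHS) fourfold} is a simply connected compact K\"ahler fourfold $X$ whose holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. We write $q$ and $(\,,)$ for the Beauville--Bogomolov form on $H^2(X,\ZZ)$. Guan \cite{G} showed that $b_2\le 8$ or $b_2=23$. Fu, Wang and Zheng \cite{FWZ} have recently proved that if $b_2=23$ then $X$ is of type $K3^{[2]}$, that is, a deformation of the Hilbert square of a K3 surface. Under an additional numerical assumption this is due to Debarre, Huybrechts, Macr\`i and Voisin \cite{DHMV}.

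The smallest degree of a polarization on such a fourfold is $H^4=12$, and then $|H|$ defines a rational map $\varphi\colon X\dashrightarrow\PP^5$. Kapustka \cite[Thm.~1.1]{K} proved that if $H$ is ample and $\varphi$ is a birational morphism, then the hypersurface adjoint to the image is an EPW sextic. He expected that $\varphi$ is never birational, and this now follows from \cite{FWZ} and O'Grady's description \cite{O1} of the general polarized fourfold of degree $12$. It remains to say what $\varphi$ is for an arbitrary $(X,H)$, and when an EPW sextic is attached to it. We do this for every nef divisor with $H^4=12$, with no assumption on $b_2$, on the base locus or on the degree of $\varphi$.

We first fix the notation for EPW sextics. Let $W$ be a vector space of dimension $6$ and let $A\subset\bw^3W$ be Lagrangian for the wedge product. The fibre of $\Omega^2_{\PP^5}(3)$ at $[w]\in\PP(W)$ is dual to $F_w=w\wedge\bw^2W$, so there is a natural map
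\begin{equation}\label{epw}
A\otimes\oo_{\PP^5}(-3)\longrightarrow\Omega^2_{\PP^5}.
\end{equation}
If its determinant is non-zero, it defines the \emph{EPW sextic} $S_A$ \cite{EPW}. If $\F_A$ denotes the cokernel, O'Grady's \emph{double EPW sextic} is $X_A=\Spec(\oo_{S_A}\oplus\F_A)$ \cite{O3}. Let $\Theta_A$ be the set of $U\in G(3,W)$ with $\bw^3U\subset A$. For $U\in\Theta_A$, the points of $\PP(U)$ where \eqref{epw} has corank at least $2$ support a scheme $C_{U,A}$, which is a sextic curve or the whole plane \cite{O5}. We call $A$ \emph{simple} if every $C_{U,A}$ is a sextic curve with at most simple singularities.

By a \emph{pair} $(X,H)$ we mean an IHS fourfold with a nef divisor such that $H^4=12$. We put
\[
R=R(X,H)=\bigoplus_{m\ge0}H^0(X,mH),\qquad \bX=\Proj R,\qquad W=R_1^\vee .
\]
The pair is \emph{unigonal} if some $L\in\Pic X$ satisfies $q(L)=0$ and $(L,H)=1$. A \emph{diagonal class} is a class $\delta\in\Pic X$ with $q(\delta)=-2$ and $(\delta,H^2(X,\ZZ))=2\ZZ$. Let $n_k$ be the number of diagonal classes with $(\delta,H)=k$. Our main theorem describes $\varphi$ in terms of these data.

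\begin{thm}\label{main}
Let $X$ be an IHS fourfold and $H$ a nef divisor with $H^4=12$. If $(X,H)$ is not unigonal, exactly one of the following holds.
\begin{enumerate}
\item[(I)] $n_0=n_2=0$. Then $|H|$ is base point free, $\varphi$ has degree $2$ onto a normal EPW sextic $S_A$ with $A$ simple, and $\bX\simeq X_A$.
\item[(II)] $n_2=2$. Then $|H|$ is base point free and $\varphi$ has degree $6$ onto a smooth quadric. There is a quartic $\bS\subset\PP^3$ with at most rational double points such that $\bX$ is obtained from $\Hilb^2(\bS)$ by contracting the planes $\Hilb^2(l)$, where $l$ runs over the lines in $\bS$.
\item[(III)] $n_2>2$. Then the base scheme of $|H|$ on $\bX$ is one reduced point and $\varphi$ has degree $4$ onto a smooth quadric. There is a K3 double cover $\bS$ of a quadric surface in $\PP^3$, with at most rational double points, such that $X$ is birational to $\Sym^2\bS$ and $\varphi$ sends two points to the line through their images.
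\item[(IV)] $n_0>0$. Then $|H|$ is base point free and $\varphi$ has degree $4$ onto the symmetric determinantal cubic. We have $\bX\simeq\Sym^2\bS$, where $\bS$ is a double plane branched along a sextic with at most simple singularities.
\end{enumerate}
Every simple $A$, and every surface $\bS$ as above, occurs. If $(X,H)$ is unigonal, the following holds.
\begin{enumerate}
\item[(V)] $|H|=E+|2L|$, where $E\neq0$ is the fixed part and $|L|$ defines a rational Lagrangian fibration over $\PP^2$. The image of $\varphi$ is a Veronese surface.
\end{enumerate}
\end{thm}

The EPW sextic can be recovered from the symplectic form. For $a,b,c\in R_m$ define $[a,b,c]\in R_{3m}$ by
\begin{equation}\label{bracket}
[a,b,c]\,\sigma^2=(a\,db\wedge dc+b\,dc\wedge da+c\,da\wedge db)\wedge\sigma .
\end{equation}
Up to a constant, $[a,b,c]/a^3$ is the Poisson bracket of $b/a$ and $c/a$. For $m=1$ we obtain a linear map $\beta\colon\bw^3W^\vee\to R_3$. Let $A(X,H)\subset\bw^3W$ be the image of its transpose.

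\begin{prop}\label{poisson}
The space $A=A(X,H)$ is isotropic. It has dimension $10$ in types {\rm I, II, IV}, dimension $9$ in type {\rm III}, and is zero in type {\rm V}. Thus $|H|$ is base point free if and only if $A$ is Lagrangian. In that case $S_A$ is a hypersurface and $\varphi_*[X]=2\,[S_A]$.
\end{prop}

We shall see that $R$ has a natural involution $\iota$, with eigenspaces $R^\pm$. Let $x=(x_0,\dots,x_5)$ be coordinates on $\PP^5$, let $p_2$ be the Pl\"ucker quadric and let $d_3$ be the symmetric determinant.

\begin{prop}\label{ring}
If $(X,H)$ is not unigonal, then $R^+$ is as follows, for some forms $f_i(x)$ of degree $i$:
\[
\begin{array}{lll}
\text{\rm (I)}&\CC[x]/(f_6),&\\
\text{\rm (II)}&\CC[x,z]/(p_2,\ z^3+f_4z+f_6),&\deg z=2,\\
\text{\rm (III)}&\CC[x,z]/(p_2,\ f_2z^2+f_4z+f_6),&\deg z=2,\\
\text{\rm (IV)}&\CC[x,z]/(d_3,\ z^2+f_6),&\deg z=3.
\end{array}
\]
The $R^+$-module $R^-$ is generated by ten elements of degree $3$. For $m\geq 3$ the divisor $mH$ is very ample on $\bX$, while for $m\le2$ it does not define a birational map.
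\end{prop}

Examples of these maps are well known. Type I is due to O'Grady for a general $A$, and for a general member of the two divisors of Lagrangians along which $X_A$ is singular \cite{O1,O3,O4}. Novario \cite{N} treated Hilbert squares of generic K3 surfaces. For smooth surfaces, type II is Beauville's example \cite{B} and type IV appears in \cite[\S5.4.8]{O2}. Type V is an instance of the description of fixed divisors by Rie\ss{} \cite{R}. The content of Theorem~\ref{main} is that the list is complete, and that the description holds at every period point, however singular $\bX$ is.

The paper is organized as follows. In Section~\ref{prelim} we construct $\iota$. In Section~\ref{free} we apply the Beilinson method of \cite{EPW,K} to the anti-invariant part of $\varphi_*\oo_X$. Theorem~\ref{main} is proved in Section~\ref{proofmain} and Proposition~\ref{ring} in Section~\ref{proofring}. The idea for type I is that $\Sym^5R_1$ and $R_5^+$ have the same dimension, so the pairs whose image lies on a quintic form a divisor in every local deformation space. This reduces the problem to codimension one, where it is settled by the Picard number of the period space. That number is recalled in the Appendix.

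Our motivation is the search for an analogue of Saint-Donat's theory \cite{SD} of K3 surfaces.

\begin{prob}
Describe $\varphi_{|H|}$ in lattice terms for every nef and big divisor on an IHS fourfold with $b_2=23$.
\end{prob}

Theorem~\ref{main} solves this in the minimal degree. We do not treat higher degrees, and we do not determine the ring $R$ in type V. The preprint \cite{FWZ} is used only in Proposition~\ref{num}, so for fourfolds of type $K3^{[2]}$ our results do not depend on it.

\section{Preliminaries}\label{prelim}

\begin{prop}\label{num}
If $(X,H)$ is a pair, then $X$ is projective of type $K3^{[2]}$, $q(H)=2$, and $\dim R_m=\binom{m^2+3}{2}$ for $m\ge1$.
\end{prop}

\begin{proof}
We have $q(H)>0$, so $X$ is projective \cite{Hu}. Put $a=\int_X\operatorname{td}^{1/2}$. The Riemann--Roch formula in \cite[proof of Lem.~4.2]{DHMV} gives
\[
\chi(H)=\tfrac1{24}H^4+\sqrt{\tfrac23\,aH^4}+3=\tfrac72+\sqrt{8a}.
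\]
If $b_2\ne23$, then $\frac56\le a\le\frac{131}{144}$ by \cite[Lem.~4.1]{DHMV}, and so $6<\chi(H)<7$. Hence $b_2=23$, and $X$ is of type $K3^{[2]}$ by \cite[Thm.~1.1]{FWZ}. The rest follows from $H^4=3q(H)^2$, Riemann--Roch and Kawamata--Viehweg vanishing.
\end{proof}

By the base point free theorem, $X\to\bX$ is a crepant birational morphism and $H$ is the pull-back of an ample Cartier divisor, again denoted $H$. The variety $\bX$ has symplectic, hence rational, singularities.

\subsection{Periods}
We call a divisor \emph{movable} if it lies in the closed movable cone. This cone is the part of the closed positive cone that pairs non-negatively with all prime exceptional divisors. It is a closed fundamental chamber for the group $W_{\rm Exc}$ generated by the reflections in these divisors, and the reflections are integral \cite[\S6]{Mar}.

\begin{lemm}\label{torelli}
Let $H_1,H_2$ be movable divisors of square $2$ on fourfolds $X_1,X_2$ of type $K3^{[2]}$. If a Hodge isometry $H^2(X_1,\ZZ)\to H^2(X_2,\ZZ)$ sends $H_1$ to $H_2$, then so does a birational map. In particular $R(X_1,H_1)\simeq R(X_2,H_2)$.
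\end{lemm}

\begin{proof}
The isometry preserves the positive cones, so it is a parallel transport operator \cite[\S9]{Mar}. By Verbitsky's Torelli theorem, in the form \cite[Thm.~1.6]{Mar}, it equals $w\circ f_*$ with $f$ birational and $w\in W_{\rm Exc}$. The classes $f_*H_1$ and $H_2=w(f_*H_1)$ lie in the same closed chamber of a reflection group, so they are equal. Finally, $f$ is an isomorphism in codimension one.
\end{proof}

Write the $K3^{[2]}$ lattice as $\mathsf U^3\oplus E_8(-1)^2\oplus\ZZ e_2$ with $q(e_2)=-2$. Let $u,u'$ be the standard basis of one hyperbolic plane $\mathsf U$, and put $h=u+u'$, $e_1=u-u'$. Every vector of square $2$ is equivalent to $h$, and
\[
\Lambda=h^\perp=\mathsf U^2\oplus E_8(-1)^2\oplus\ZZ e_1\oplus\ZZ e_2 .
\]
The stabilizer of $h$ is the stable orthogonal group $\widetilde O(\Lambda)$. A pair has a period in the quotient $\DD$ of the period domain of $\Lambda$ by this group. The variety $\DD$ is irreducible, normal and $\QQ$-factorial, of dimension $20$. A movable divisor of square $2$ becomes nef on a birational IHS model \cite{HT}. Together with the surjectivity of the period map \cite{Hu} and the action of $W_{\rm Exc}$, this shows that every point of $\DD$ is the period of a pair.

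Let $e_*$ be a root of $E_8(-1)$. Denote by $\DD_1,\DD_2,\DD_{12},\DD_*\subset\DD$ the images of the hyperplanes orthogonal to $e_1$, $e_2$, $e_1+e_2$, $e_*$. They are four distinct prime divisors \cite{O4}. Looking at the classes $u=(h+e_1)/2$, $e_2$ and $h+e_1+e_2=2u+e_2$, we see that
\begin{equation}\label{three}
\text{a pair with period in }\DD_1\cup\DD_2\cup\DD_{12}\text{ is unigonal or has }n_0+n_2>0.
\end{equation}

Let $\mathbb{LG}$ be the Lagrangian Grassmannian of $\bw^3W$ and $\mathfrak M=\mathbb{LG}/\!/PGL(W)$. Let $\Sigma\subset\mathbb{LG}$ be the locus where $\Theta_A\ne\emptyset$, and $\Delta$ the locus where \eqref{epw} has corank at least $3$ somewhere. Both are prime divisors. We use the following results.

\begin{thm}[O'Grady]\label{OG}\
\begin{enumerate}
\item[(a)] For $A\notin\Sigma\cup\Delta$, the variety $X_A$ with its hyperplane class is a pair, and the covering involution is anti-symplectic \cite{O1}. This defines a birational period map $\mathfrak p\colon\mathfrak M\dashrightarrow\DD$.
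\item[(b)] The map $\mathfrak p$ embeds $(\mathbb{LG}\setminus\Sigma)/PGL(W)$ as a Zariski open subset $\DD^\circ\subset\DD$ disjoint from $\DD_1\cup\DD_2\cup\DD_{12}\cup\DD_*$ \cite[Thm.~0.3]{O4}.
\item[(c)] For $A$ general in $\Delta$ or in $\Sigma$, the sextic $S_A$ is integral and $X_A$ has a resolution which, with the hyperplane class, is a pair of period $\mathfrak p(A)$. The periods of the general members of $\Sigma$ are dense in $\DD_*$ \cite{O3,O4}.
\item[(d)] Simple Lagrangians are stable \cite{O5}. Their orbits form an open set $\mathfrak M^{ADE}\subset\mathfrak M$ on which $\mathfrak p$ is a morphism to $\DD$ \cite[Thm.~0.2]{O4}.
\end{enumerate}
\end{thm}

\subsection{The involution}
Let $\rho\colon(\mathcal X,\mathcal H)\to B$ be the universal deformation of a pair $(X,H)=(X_0,H_0)$ over a small $20$-dimensional ball. A multiple of $H$ is base point free and has no higher cohomology, so after shrinking $B$ every $(X_b,H_b)$ is a pair. The sheaves $\mathcal R_m=\rho_*\mathcal H^m$ are therefore free and commute with base change.

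By the local Torelli theorem, $B$ is open in the period domain. Let $B^\circ\subset B$ be the set of points with period $\mathfrak p(A)$ for some $A\notin\Sigma\cup\Delta$. Its complement is a proper analytic subset. For $b\in B^\circ$, Lemma~\ref{torelli} gives $\bX_b\simeq X_A$. This variety is smooth, so $X_b\simeq X_A$.

\begin{lemm}\label{inv}
The graded algebra $R$ has an involution $\iota$ such that
\begin{equation}\label{hilb}
\sum_m\dim R_m^+\,t^m=\frac{1-t^6}{(1-t)^6}.
\end{equation}
The induced involution of $\bX$ satisfies $\iota^*\sigma=-\sigma$.
\end{lemm}

\begin{proof}
A basis $x_0,\dots,x_5$ of $\mathcal R_1$ defines a meromorphic map $\mathcal X\dashrightarrow\PP^5\times B$ of degree $2$ onto its image. So the covering involution over $B^\circ$ extends to a bimeromorphic involution $\iota$ of $\mathcal X$ over $B$. It is holomorphic outside a subset of codimension at least $2$. If $\omega$ is a nowhere vanishing form of top degree on $\mathcal X$, then $\iota^*\omega=\lambda\omega$ for a holomorphic function $\lambda$ on $B$, and $\lambda^2=1$. Hence $\iota$ is a local isomorphism wherever it is holomorphic.

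A prime divisor of $\mathcal X$ that misses $\rho^{-1}(B^\circ)$ is a union of fibres, and is mapped to itself by $\iota$. The divisor of $x_0$ has no such component, and it is invariant over $B^\circ$. It is therefore invariant. By Hartogs' theorem, the formula $r\mapsto x_0^m\,\iota^*(r/x_0^m)$ defines an involution of the $\oo_B$-algebra $\bigoplus\mathcal R_m$. Its eigensheaves are locally free, and over $B^\circ$ the invariant part is the coordinate ring of a sextic. Restriction to $b=0$ gives \eqref{hilb}.

The bracket \eqref{bracket} defines bundle maps $\bw^3\mathcal R_m\to\mathcal R_{3m}$. They anticommute with $\iota$ over $B^\circ$, hence everywhere. So $\iota$ changes the sign of the Poisson bracket on $\CC(X)$, that is, $\iota^*\sigma=-\sigma$.
\end{proof}

In low degrees the dimensions are as follows.
\[
\begin{array}{c|cccccc}
m&1&2&3&4&5&6\\\hline
\dim R_m^+&6&21&56&126&252&461\\
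\dim R_m^-&0&0&10&45&126&280
\end{array}
\]
In particular $\varphi$ factors through $Y=\bX/\iota=\Proj R^+$. The involution acts by $-1$ on $H^2(\oo_{\bX})$ and by $+1$ on $H^4(\oo_{\bX})$. By Kawamata--Viehweg vanishing and Serre duality, the only non-zero anti-invariant cohomology groups of the multiples of $H$ on $\bX$ are
\begin{equation}\label{coh}
H^0(mH)^-=R_m^-\quad\text{and}\quad H^4(-mH)^-=(R_m^-)^\vee\quad(m\ge3),\qquad H^2(\oo_{\bX})^-=\CC .
\end{equation}

\section{The EPW sextic of a base point free system}\label{free}

Here we prove Proposition~\ref{poisson}, except for the values of $\dim A(X,H)$ in types III and V, which are computed in Section~\ref{proofmain}.

Suppose first that $|H|$ is base point free. Then $\varphi$ induces a finite morphism $\bX\to\PP^5$. Let $X'$ be its image and let $\F$ be the anti-invariant part of $\varphi_*\oo_X$. Consider the Beilinson spectral sequence
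\[
E_1^{-i,j}=H^j(\F(2-i))\otimes\Omega^i_{\PP^5}(i)\ \Longrightarrow\ \F(2),\qquad 0\le i\le5 .
\]
By \eqref{coh}, its only non-zero terms are $E_1^{-2,2}=\Omega^2_{\PP^5}(2)$ and $E_1^{-5,4}=\oo_{\PP^5}(-1)^{10}$. We obtain an exact sequence
\begin{equation}\label{res}
0\to\oo_{\PP^5}(-3)^{10}\to\Omega^2_{\PP^5}\to\F\to0 .
\end{equation}
The groups $\Ext^i(\Omega^2_{\PP^5},\oo_{\PP^5}(-3))=H^i(\Omega^3_{\PP^5}(3))$ vanish, and $\Omega^2_{\PP^5}$ has only scalar endomorphisms. Hence
\begin{equation}\label{hom}
\Hom(\Omega^2_{\PP^5},\F)=\CC .
\end{equation}
The map $\alpha\mapsto(\varphi^*\alpha\wedge\sigma)/\sigma^2$ sends $\Omega^2_{\PP^5}$ to $\F$, because $\iota^*\sigma=-\sigma$. It is non-zero, because $\varphi$ is generically finite. So it is the surjection in \eqref{res}, up to a scalar. On $H^0(\Omega^2_{\PP^5}(3))=\bw^3W^\vee$ it induces $\beta$. Therefore $\beta$ has rank $10$, and the first term of \eqref{res} is $\ker\beta\otimes\oo_{\PP^5}(-3)$.

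For a smooth double EPW sextic $X_A$ we have $\F=\F_A$. Then \eqref{hom} shows that $\ker\beta$ is the annihilator of $A$, so $A(X_A,H)=A$. Now let $(X,H)$ be any pair. The form $(\xi,\eta)\mapsto\beta^\vee\xi\wedge\beta^\vee\eta$ on the bundle $\mathcal R_3^\vee$ vanishes over $B^\circ$, hence over $B$. Thus $A(X,H)$ is always isotropic.

Return to the base point free case. The space $A=A(X,H)$ is Lagrangian, and the wedge product identifies it with $\ker\beta$. So the first map of \eqref{res} is \eqref{epw}, and
\begin{equation}\label{FA}
\F\simeq\F_A .
\end{equation}
The determinant of this map vanishes only on $X'$, with order equal to the generic rank of $\F$ on $X'$. That rank is $\frac12\deg\varphi$, so $\varphi_*[X]=2\,[S_A]$.

\section{The proof of Theorem \ref{main}}\label{proofmain}

The map $\delta\mapsto2H-\delta$ is a fixed point free involution on the diagonal classes with $(\delta,H)=2$. So $n_2$ is even, and the five cases cover all pairs. We treat them one at a time. That IV excludes II and III will follow, since the images of $\varphi$ differ.

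\subsection{The case when $(X,H)$ is unigonal}
Among the classes $L\in\Pic X$ with $q(L)=0$ and $(L,H)=1$, choose one whose pairing with a fixed ample class is minimal. Suppose that $(L,D)<0$ for a prime exceptional divisor $D$. The reflection of $L$ in $D$ is $L'=L-kD$ with $k>0$. It is an integral isotropic class in the closed positive cone, and $0<(L',H)\le(L,H)=1$. This contradicts the choice of $L$. Hence $L$ is movable.

On a manifold of type $K3^{[2]}$, a primitive movable isotropic class is the pull-back of $\oo_{\PP^2}(1)$ by a Lagrangian fibration of a birational model (\cite[Cor.~1.1]{Mat}, \cite[Thm.~1.3]{DHMV}). Thus $h^0(2L)=6$.

The class $H-2L$ has square $-2$ and $(H-2L,L)=1$. A divisor class of square $-2$ and divisibility $1$ is effective up to sign \cite[Thm.~9.17]{Mar}. As $L$ is movable, the effective one is $H-2L$; let $E$ be a member. Since $h^0(H)=h^0(2L)$, we obtain $|H|=E+|2L|$, and the image of $\varphi$ is a Veronese surface. Functions on the base of a Lagrangian fibration Poisson commute, so $\beta=0$.

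\subsection{Reduction to a Hilbert square}\label{red}
From now on $(X,H)$ is not unigonal. Let $\delta$ be a diagonal class with $(\delta,H)\in\{0,2\}$. Then $H^2(X,\ZZ)=\delta^\perp\oplus\ZZ\delta$, and $\delta^\perp$ is even unimodular of signature $(3,19)$. Put $\ell=H$ if $(\delta,H)=0$, and $\ell=H+\delta$ if $(\delta,H)=2$. Then $\ell\in\delta^\perp$, and $\ell^2=2$ or $4$ respectively.

There is a K3 surface $S$ with a Hodge isometry $\delta^\perp\simeq H^2(S,\ZZ)$. Using a sign and reflections, we may assume that $\ell$ is nef. This gives a Hodge isometry $H^2(X,\ZZ)\simeq H^2(S^{[2]},\ZZ)$ under which $2\delta$ is the divisor of non-reduced subschemes.

Since $(X,H)$ is not unigonal, no isotropic $e\in\Pic S$ has $e\cdot\ell=1$. By \cite{SD}, $|\ell|$ is then base point free, and $\bS=\Proj R(S,\ell)$ is one of the following surfaces with at most rational double points.
\begin{itemize}
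\item If $\ell^2=2$, it is a double plane branched along a sextic.
\item If $\ell^2=4$ and no isotropic $e\in\Pic S$ has $e\cdot\ell=2$, it is a quartic in $\PP^3$.
\item If $\ell^2=4$ and such an $e$ exists, it is a double quadric $\{g=0,\ y^2=f\}\subset\PP(1^4,2)$. Here $g$ is a quadratic form of rank $3$ or $4$, and $f$ is a quartic form not divisible by $g$.
\end{itemize}

If $\ell^2=2$, the class $\ell$ is nef on $S^{[2]}$. If $\ell^2=4$, the subspace $\bw^2H^0(S,\ell)\subset H^0(S^{[2]},\ell-\delta)$ defines the map to the quadric $G=G(2,4)$ which sends $\xi$ to the line spanned by its image in $\PP^3$. The base locus consists of those $\xi$ that are not embedded by $|\ell|$. It has dimension at most $2$, so $\ell-\delta$ is movable. In both cases Lemma~\ref{torelli} gives
\[
R\simeq R(S^{[2]},\ell),\qquad\text{respectively}\qquad R\simeq R(S^{[2]},\ell-\delta).
\]
In the second case $R_1=\bw^2H^0(S,\ell)$, by dimension. Conversely, each $\bS$ in the list gives a movable divisor of square $2$ on $S^{[2]}$, and hence a pair. Its map $\varphi$ is generically finite, so this pair is not unigonal.

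\begin{lemm}\label{hyp}
Suppose that $\ell^2=4$. Then $\bS$ is a double quadric if and only if $n_2>2$.
\end{lemm}

\begin{proof}
If $e^2=0$ and $e\cdot\ell=2$, then $\delta$, $2H-\delta$ and $2e-\delta$ are three distinct diagonal classes pairing to $2$ with $H$. Conversely, let $\delta'\ne\delta,2H-\delta$ be such a class. We can write $\delta'=a\delta+2e$ with $e\in\Pic S$ and $a$ odd. The vectors $\delta-H$ and $\delta'-H$ have square $-4$, are not proportional, and lie in the negative definite lattice $H^\perp\cap\Pic X$. Their product $-2a-2$ therefore has absolute value less than $4$. So $a=-1$, which gives $e^2=0$ and $e\cdot\ell=2$.
\end{proof}

\subsection{The case when $n_0>0$}
Here $R_m=\Sym^2H^0(S,m\ell)$, so $\bX=\Sym^2\bS$. The system $|H|$ defines the morphism $\Sym^2\bS\to\Sym^2\PP^2\subset\PP^5$. It has degree $4$ onto the determinantal cubic.

\subsection{The case when $n_2=2$}
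Now $\bS$ is a quartic. The scheme $Z=\Hilb^2(\bS)$ is locally cut out by two equations in the smooth sixfold $\Hilb^2(\PP^3)$. The subschemes that meet the singular locus of $\bS$ form a set of dimension at most $2$. Its complement $Z^\circ$ is a smooth irreducible fourfold, open in $S^{[2]}$. Hence $Z$ is an irreducible local complete intersection, and it is normal by Serre's criterion.

Let $\oo_Z(1)$ be the pull-back of $\oo_G(1)$ by the morphism $Z\to G$ that sends a subscheme to its span. The natural map $S^{[2]}\dashrightarrow Z$ is defined in codimension one and pulls $\oo_Z(1)$ back to $\ell-\delta$. Pull-back by this map and restriction to $Z^\circ$ give mutually inverse isomorphisms between $R(Z,\oo_Z(1))$ and $R(S^{[2]},\ell-\delta)$.

Thus $\bX$ is the Stein factorization of $Z\to G$, and $|H|$ is base point free. The degree is $\binom42=6$. The only fibres of positive dimension are the planes $\Hilb^2(l)$ with $l\subset\bS$ a line.

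\subsection{The case when $n_2>2$}\label{hyper}
Now $\bS=\{g=0,\ y^2=f\}$ is a double cover of $Q=\{g=0\}\subset\PP^3=\PP(V)$. The closure of the set of lines tangent to $Q$ at smooth points is a prime divisor in $G$. A general pencil of lines contains two of its members, so it is cut out by a quadric $f_2$, the discriminant of the restriction of $g$ to a line.

A line in $G^\circ=G\setminus\{f_2=0\}$ meets $Q$ transversally at two smooth points $[v_1],[v_2]$. The corresponding points of $\Sym^2\bS$ are given by $y_1^2=f(v_1)$ and $y_2^2=f(v_2)$. So $\varphi$ has degree $4$ onto $G$. As $4\cdot2\ne12$, the system $|H|$ has a base point. To find the base scheme we compute $R$.

\begin{lemm}\label{plus}
We have $R^+=\CC[x,z]/(p_2,\ f_2z^2+f_4z+f_6)$ with $\deg z=2$.
\end{lemm}

\begin{proof}
Let $\tilde f$ be the symmetric $4$-linear form of $f$. Put
\[
a=\tilde f(v_1,v_1,v_2,v_2),\qquad b=f(v_1)f(v_2),\qquad z=y_1y_2-a .
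\]
Then $z$ is a symmetric section of $2\ell\boxtimes2\ell$ that vanishes on the diagonal, so $z\in R_2=R_2^+$. Since $\Sym^2Q$ is birational to $G$, the expressions $a$ and $b$ are homogeneous elements of the fraction field of $\CC[G]=\CC[x]/(p_2)$. The element $z$ is not in that field, as it changes when $y_1$ changes sign. Its minimal equation is therefore $(z+a)^2=b$.

When a line tends to a general tangent line, we may let $v_1$ and $v_2$ tend to the same vector $v$, with $f(v)\ne0$. Then $a\to f(v)$, while the Pl\"ucker coordinates $v_1\wedge v_2$ tend to $0$. So $a$ has a pole along $\{f_2=0\}$.

The ring $\CC[G]$ is factorial. Clearing denominators gives a primitive equation $c_0z^2+c_1z+c_2=0$ in which $f_2$ divides $c_0$. Its degree is $d=\deg c_0+4\ge6$. By Gauss's lemma, the subring $\CC[G][z]\subset R^+$ has Hilbert series $(1-t^d)/(1-t)^6$. Comparison with \eqref{hilb} gives $d=6$ and $R^+=\CC[G][z]$.
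\end{proof}

\begin{lemm}\label{minus}
The map $\beta$ has rank $9$, and $R^-=R^+\cdot R_3^-$.
\end{lemm}

\begin{proof}
We have $W=\bw^2V$. Under the standard inclusion $\Sym^2V\subset\bw^3W$, the vector $v^2$ spans $\bw^3(v\wedge V)$. The value of $\beta$ at a point lying over $[w]\in\PP(W)$ is the trivector $w\wedge\varphi_*\pi$, where $\pi$ is the Poisson bivector.

Over the smooth locus of $Q$, the Poisson bivector of $\bS$ is $y$ times a local generator of $\bw^2T_Q$. Start from a line in $G^\circ$. If $v_1$ moves on $Q$ and $v_2$ is fixed, then $[v_1\wedge v_2]$ moves in the plane $\PP(v_2\wedge V)$, and this map is \'etale. So over $G^\circ$ the trivector equals
\begin{equation}\label{triv}
u_1y_1\,v_2^2+u_2y_2\,v_1^2,
\end{equation}
where $u_1,u_2$ are nowhere vanishing functions of $v_1,v_2$. Since the signs of $y_1$ and $y_2$ are independent, $A(X,H)$ is the span of the $v^2$ with $[v]\in Q$. This span has dimension $9$. The image of $\beta$ is anti-invariant, so \eqref{triv} also shows that $\iota$ changes the signs of both $y_1$ and $y_2$.

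We next show that $R_4^-=R_1R_3^-$. Let $\mathcal S$ be the tautological bundle on $G$, and define $\mathcal N$ by
\[
0\to\oo_G\xrightarrow{\ g\ }\Sym^2\mathcal S^\vee\to\mathcal N\to0 .
\]
The section $g$ vanishes in codimension $3$, so $\mathcal N$ is reflexive. By Borel--Weil, $H^0(\Sym^2\mathcal S^\vee)$ and $H^0(\Sym^2\mathcal S^\vee(1))$ are irreducible $SL(V)$-modules of dimensions $10$ and $45$. Hence $h^0(\mathcal N)=9$, $h^0(\mathcal N(1))=39$, and $H^0(\mathcal N(1))=R_1\cdot H^0(\mathcal N)$.

Locally over $G^\circ$, the anti-invariant functions on $\Sym^2\bS$ form a free module with basis $y_1,y_2$. So pairing with \eqref{triv} identifies $\mathcal N|_{G^\circ}$ with the sheaf of anti-invariant sections of $3H$, and it identifies $H^0(\mathcal N)$ with the image of $\beta$. Choose $r\in R_3^-$ outside this image. Then $r$ is a section of $\mathcal N$ on $G^\circ$.

Suppose that $\lambda r\in H^0(\mathcal N(1))$ for some non-zero $\lambda\in R_1$. Then $r$ is regular outside $\{f_2=\lambda=0\}$, which has codimension $2$ in $G$. So $r\in H^0(\mathcal N)$, a contradiction. It follows that
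\[
\dim R_1R_3^-\ge39+6=45=\dim R_4^- .
\]

Finally, by Lemma~\ref{plus}, the section $z$ and four general elements of $R_1$ have no common zero on $\bX$. Twist their Koszul complex by $mH$ and take anti-invariant cohomology. By \eqref{coh}, the only possible obstructions to the equality $R_m^-=R_1R^-_{m-1}+zR^-_{m-2}$ lie in the groups
\[
H^2((m-3)H)^-,\qquad H^2((m-4)H)^-,\qquad H^4((m-6)H)^- .
\]
All three vanish for $m\ge5$.
\end{proof}

By the two lemmas, $R_m=\CC z^{m/2}+R_1R_{m-1}$ for every even $m>0$. So the base scheme of $|H|$ on $\bX$ has length at most $1$. It is not empty, hence it is one reduced point.

\subsection{The case when $n_0=n_2=0$}\label{generic}
By \eqref{three}, the period of $(X,H)$ lies outside $\DD_1\cup\DD_2\cup\DD_{12}$. This is the only assumption used in this subsection.

\begin{lemm}\label{quintic}
The image $X'$ of $\varphi$ is not contained in a quintic.
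\end{lemm}

\begin{proof}
An invertible regular function on $\DD^\circ$ pulls back to a rational function on $\mathbb{LG}$ whose divisor is a multiple of $\Sigma$, so it is constant. Hence the prime divisors of $\DD$ contained in $\DD\setminus\DD^\circ$ are linearly independent in $\Pic(\DD)\otimes\QQ$. By Lemma~\ref{pic} there are at most four of them. By Theorem~\ref{OG}(b) they are exactly $\DD_1,\DD_2,\DD_{12},\DD_*$.

Together with Theorem~\ref{OG}(a),(c) and Lemma~\ref{torelli}, this gives a closed set $T\subset\DD$ of codimension at least $2$ such that every pair with period outside $\DD_1\cup\DD_2\cup\DD_{12}\cup T$ is mapped onto an integral sextic.

Shrink $B$ so that its image avoids $\DD_1\cup\DD_2\cup\DD_{12}$. The multiplication $\Sym^5\mathcal R_1\to\mathcal R_5^+$ is a map between bundles of the same rank $252$. Its determinant can vanish only on the preimage of $T$, which has codimension at least $2$ in $B$. So it vanishes nowhere.
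\end{proof}

\begin{lemm}\label{sextic}
The image $X'$ is a normal sextic and $R^+$ is its coordinate ring. The system $|H|$ is base point free and $\deg\varphi=2$.
\end{lemm}

\begin{proof}
Suppose that $k=\dim X'\le3$, and let $d=\deg X'$. Choose a resolution $\mu\colon\widetilde X\to X$ of $\varphi$. Let $M$ be the free part of $|\mu^*H|$ and let $\Gamma$ be a general fibre of $\widetilde X\to X'$. The divisors $M$ and $\mu^*H$ are nef and $\mu^*H-M$ is effective, so
\[
12\ge M^k\cdot(\mu^*H)^{4-k}=d\,(H^{4-k}\cdot\mu_*\Gamma)\ge d .
\]

We claim that $d\le6$ if $k=3$. Otherwise $H\cdot\mu_*\Gamma=1$. Regard $\mu_*\Gamma$ as a Hodge class $\gamma$ in the dual lattice $H^2(X,\ZZ)^\vee\subset H^2(X,\QQ)$. It is non-negative on effective divisors, hence on the positive cone of $\Pic X$. So $q(\gamma)\ge0$, and the Hodge index theorem gives $q(\gamma)\le\frac12$. The square of an element of the dual lattice is even if the element is integral, and is congruent to $-\frac12$ modulo $2$ otherwise. Thus $\gamma$ is integral and isotropic, with $(\gamma,H)=1$. The pair is then unigonal and $X'$ is a surface, contrary to $k=3$. This proves the claim.

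Let $N$ be the hyperplane class on a resolution of $X'$. On a curve we have $h^0(mN)\le md+1$. In higher dimension, restrict to a general member $D\in|N|$, which is smooth and irreducible, and use $h^0(mN)\le h^0((m-1)N)+h^0(D,mN)$. This gives
\[
h^0(5N)\le 5d+1,\qquad 15d+6,\qquad 35d+21
\]
for $k=1,2,3$ respectively. These numbers are at most $61$, $186$ and $231$. All are less than $252$, which contradicts Lemma~\ref{quintic}.

So $X'$ is a hypersurface of degree at least $6$. Its coordinate ring is contained in $R^+$. By \eqref{hilb}, the degree is $6$ and the two rings are equal. Hence $X'=\bX/\iota$ is normal and $\varphi$ is induced by the quotient morphism. Since $R$ is integral over $R^+$, which is generated by $R_1$, there are no base points.
\end{proof}

By Section~\ref{free}, $X'=S_A$ for $A=A(X,H)$, and by \eqref{FA} we have $\bX=\Spec(\oo_{S_A}\oplus\F_A)$ for some non-zero multiplication $\F_A\otimes\F_A\to\oo_{S_A}$. On the smooth locus of $S_A$ the map \eqref{epw} has corank $1$, and there the multiplication defining $X_A$ is an isomorphism. The ratio of the two multiplications is a regular function on that locus, so it is constant by normality. Thus $\bX\simeq X_A$.

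\begin{lemm}\label{simple}
The Lagrangian $A$ is simple.
\end{lemm}

\begin{proof}
Let $U\in\Theta_A$ and $[w]\in\PP(U)$, and put $K=A\cap F_w$. We use O'Grady's local description of $S_A$ (cf.\ \cite[\S1]{O4}). After splitting off a non-degenerate block, a local equation of $S_A$ is the determinant of a family of quadratic forms on $K$ that vanishes at $[w]$. Up to a constant, the derivative of this family in a direction $w'$ is the form
\[
w\wedge\alpha\longmapsto w\wedge w'\wedge\alpha\wedge\alpha ,
\]
which vanishes on $\bw^3U\subset K$. Consequently $S_A$ is singular at $[w]$. If $\dim K\ge2$, the quadratic part of its equation has rank at most $1$.

The cover $X_A\to S_A$ is \'etale where \eqref{epw} has corank $1$, and has one-point fibres where the corank is larger \cite[\S1.2]{O4}. We claim that $X_A$ is singular above $[w]$. This is clear if $\dim K=1$. If $\dim K\ge2$, the point above $[w]$ is fixed by $\iota$. Were it smooth, the anti-symplectic involution $\iota$ would have eigenvalues $1,1,-1,-1$ there. Then $S_A$ would be locally $\CC^2\times(\CC^2/\pm1)$, and the quadratic part would have rank $3$. This proves the claim.

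Let $Z$ be an irreducible component of the preimage of $\PP(U)$ that dominates $\PP(U)$. Since $X_A=\bX$ is normal, the surface $Z$ is a component of its singular locus. By a theorem of Kaledin \cite[Thm.~2.3]{Kal}, the normalization of a component of the singular locus of a symplectic variety is symplectic. So the normalization $Z^\nu$ has trivial canonical class and at most rational double points.

In particular $Z^\nu$ is not rational, and $Z^\nu\to\PP(U)$ has degree $2$. Hence $C_{U,A}\ne\PP(U)$, and the branch curve is contained in the sextic $C_{U,A}$. A double plane with trivial canonical class and at most rational double points is branched along a reduced sextic with at most simple singularities. So $C_{U,A}$ is that sextic.
\end{proof}

It remains to show that every simple $A$ occurs. By Theorem~\ref{OG}(b)--(d), the birational morphism $\mathfrak p\colon\mathfrak M^{ADE}\to\DD$ contracts no divisor. As $\DD$ is normal and $\QQ$-factorial, $\mathfrak p$ is an open embedding, by purity of the exceptional locus (the argument used in \cite{O4} for part (b)). Its image is open and contained in $\DD^\circ\cup\DD_*$, so it misses $\DD_1\cup\DD_2\cup\DD_{12}$.

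Given a simple $A$, choose a pair $(X,H)$ with period $\mathfrak p(A)$. The results of this subsection apply to it. Its image is a sextic, so it is of type I, and $A'=A(X,H)$ is simple. The Lagrangian $A(X_b,H_b)$ varies holomorphically near $b=0$, and for $b\in B^\circ$ its image under $\mathfrak p$ is the period of $(X_b,H_b)$. By continuity $\mathfrak p(A')=\mathfrak p(A)$, so the stable points $A$ and $A'$ lie in the same orbit. This completes the proofs of Theorem~\ref{main} and Proposition~\ref{poisson}.

\begin{rem}
In types III, IV and V, the class $e-\delta$, $\delta$ or $H-2L$ respectively has square $-2$ and is orthogonal to $H$. A non-zero multiple of such a class is effective \cite[Thm.~9.17]{Mar}, so $H$ is not ample. Hence for the ample divisors considered in \cite{K}, the map $\varphi$ is always a morphism and $\frac12\varphi_*[X]$ is always an EPW sextic.
\end{rem}

\section{The proof of Proposition \ref{ring}}\label{proofring}

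The ring $R^+$ was found in Lemma~\ref{sextic} for type I and in Lemma~\ref{plus} for type III. In types II and IV, the image $X'$ is a normal hypersurface of degree $k=2$ and $k=3$ respectively. The ring $R^+$ is finite over the coordinate ring $\CC[X']$, of prime degree $6/k$. By \eqref{hilb} there is an element $z\in R_k^+\setminus\CC[X']$.

As $\CC[X']$ is normal, $z$ is not in its fraction field. So the minimal polynomial of $z$ has degree $6/k$, and its coefficients lie in $\CC[X']$. The subring $\CC[X'][z]$ has Hilbert series
\[
\frac{1-t^k}{(1-t)^6}\cdot\frac{1-t^6}{1-t^k},
\]
hence it equals $R^+$. Adding a form of degree $k$ in $x$ to $z$ puts the equation in the stated form.

In types I, II and IV, the sequence \eqref{res} shows that $R^-$ is a quotient of $\bigoplus_mH^0(\Omega^2_{\PP^5}(m))$. This module is generated in degree $3$, by the Koszul complex. In type III, the generation of $R^-$ in degree $3$ is Lemma~\ref{minus}. So in all four types $R$ is generated in degrees at most $3$.

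Let $m\ge3$. For $0\ne\lambda\in R_1$, the coordinate ring of the affine set $\{\lambda\ne0\}\subset\bX$ is generated by $R_m/\lambda^m$. So $|mH|$ embeds the complement of the base locus of $|H|$, which settles types I, II and IV.

In type III, let $o$ be the base point. The section $z$ does not vanish at $o$. Some element of $R_3$ does not vanish at $o$ either, since otherwise all sections of odd degree would. Hence $|jH|$ is base point free for all $j\ge2$. The subspace $R_1R_{m-1}\subset R_m$ therefore cuts out the reduced point $o$, and $|mH|$ defines a closed embedding.

For $m\le2$ we have $R_m=R_m^+$, so the map defined by $|mH|$ factors through $\bX/\iota$. \qed

\section{Appendix}

We recall the bound on the Picard number of $\DD$ used in Lemma~\ref{quintic}. The Picard number was computed by Laza and O'Grady \cite[\S\S3--4]{LO}. We include a short verification.

\begin{lemm}\label{pic}
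We have $\dim_\QQ\Pic(\DD)\otimes\QQ\le4$.
\end{lemm}

\begin{proof}
Consider an even lattice of signature $(2,n)$, $n\ge3$, which splits off two hyperbolic planes. The rational Picard group of the modular variety of its stable orthogonal group is dual to a subspace of the space of holomorphic modular forms of weight $1+n/2$ for the Weil representation. This combines work of Borcherds, McGraw and Bruinier with \cite{BLMM}; see \cite[Thm.~2.2]{BBFW}.

For $\Lambda$ the weight is $11$. Put $t=e^{2\pi i\tau}$ and $\theta=(\theta_0,\theta_1)$, where $\theta_a=\sum_{n\equiv a\,(2)}t^{n^2/4}$. The representation is the one under which the weight $1$ form $\theta\otimes\theta$ transforms. So a form $\phi$ has four components $\phi_{ab}\in t^{(a+b)/4}\CC[[t]]$, with $a,b\in\{0,1\}$.

Let $\partial$ be the Serre derivative. The matrix with columns $\theta$ and $\partial\theta$ has determinant $\frac12\eta^6$, so it is invertible on the upper half-plane. It is also the product of $\operatorname{diag}(1,t^{1/4})$ and a matrix invertible over $\CC[[t]]$. Therefore
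\[
\phi=\sum_{i,j\in\{0,1\}}g_{ij}\ \partial^i\theta\otimes\partial^j\theta ,
\]
where $g_{ij}$ is a holomorphic modular form for $SL_2(\ZZ)$ of weight $10-2i-2j$. The spaces of forms of weights $10,8,8,6$ each have dimension $1$.
\end{proof}

\end{document}
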